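# Lyapunov exponents of Galois covers and unitary local systems on flat surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright computed the Lyapunov exponents of each character eigenspace for abelian covers of the pillowcase branched at four points. We give an exact formula for the sum of the positive exponents of each isotypic component of any Galois cover of any flat surface, over any orbit closure. The formula holds for all unitary local systems, including those with infinite monodromy. It determines the entire Lyapunov spectrum for new abelian and non-abelian families. It also extends Wright's triangle-area formula to SU(2), and gives the exact exponents of Forni's twisted cocycle in genus two.

## 1. Introduction

### 1.1 Previous results

Wright [W] showed that the Hodge bundle of an abelian square-tiled surface splits into character eigenspaces of rank at most two. On an eigenspace of signature $(1,1)$ the exponents are $\pm\operatorname{area}(T)/\pi$ for an explicit hyperbolic triangle $T$. This built on Bouw–Möller [BM] and on the cyclic case, due to Eskin–Kontsevich–Zorich [EKZ1].

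For general covers, the strongest result I know is the Eskin–Kontsevich–Zorich formula [EKZ2], whose regularity hypothesis was verified in [AMY]. It gives the sum of the positive exponents of the whole Hodge bundle. Applied to the quotients of a Galois cover, it sees only rational characters of the deck group. So it does not separate Galois-conjugate eigenspaces, and does not recover Wright's theorem. It has given individual exponents for particular covers [DZ, FFM, FMZ]. The Siegel–Veech constants of cyclic covers of generic translation surfaces are computed in [ACMSS]. Constraints on multiplicities for non-abelian groups are given in [MYZ].

Less is known when the monodromy is infinite. Forni [F2] introduced the rank one twisted cocycle and proved a spectral gap. Rajabzadeh–Safaee [RS1, RS2] proved, for its interval exchange version, that the spectrum is symmetric and that the top exponent is positive in genus at least two. For the flow on SU(2) character varieties of [FG], Forni–Goldman–Lawton–Matheus [FGLM] proved that the exponents are nonzero at two special representations.

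### 1.2 Setting

Fix a stratum of unit-area quadratic differentials $(X,q)$ of genus $g$, with a nonempty labelled set $\Sigma=\{z_1,\dots,z_n\}$ containing all zeros and poles. Let $d_i\ge-1$ be the order of $q$ at $z_i$. We allow $d_i=0$, and we allow $q$ to be a global square. Put $X^\circ=X\setminus\Sigma$.

Let $\mathcal X$ be the space of isomorphism classes of triples $x=(X,q,V)$, where $V$ is a unitary local system of rank $r$ on $X^\circ$. Let $A_i$ be its monodromy around $z_i$. For a maximal flat cylinder $C\subset X^\circ$, let $w_C$ be the circumference and $A_C$ the monodromy along the core curve.

Let $W=W(V)$ be the space of closed $L^2$ one-forms with values in $V$, modulo the closure of $dC_c^\infty(X^\circ,V)$. The quotient norm is the Hodge norm. For $V=\mathbb C$ this space is $H^1(X,\mathbb C)$. Let $p^+,p^-$ be the dimensions of its $(1,0)$ and $(0,1)$ parts. Riemann–Roch gives the standard formula
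$$\dim W=p^++p^-=r(2g-2)+2\dim H^0(X^\circ,V)+\sum_i\operatorname{rank}(A_i-1).\tag{1}$$

The group $SL_2(\mathbb R)$ acts on $\mathcal X$ by changing the flat charts. This leaves $W$ unchanged and changes its norm. The Lyapunov exponents are the growth rates of the singular values of the identity map of $W$ along the flow $\operatorname{diag}(e^t,e^{-t})$.

Call an $SL_2(\mathbb R)$-invariant probability measure $m$ on $\mathcal X$ *admissible* if its image in the stratum is ergodic and the conjugacy classes of the $A_i$ are almost everywhere constant. Ergodic measures are admissible, and their exponents are almost everywhere constant.

By Lemma 1 below, the exponents are $\pm\lambda_1,\dots,\pm\lambda_p$ together with zeros, where $p=\min(p^+,p^-)$ and $\lambda_j\geq0$. Put
$$\Lambda(m)=\int(\lambda_1+\dots+\lambda_p)\,dm.$$
Finally, put
$$f(t)=\{t\}(1-\{t\}),\qquad B(t)=\frac16-f(t)=\sum_{l\ne0}\frac{e^{2\pi ilt}}{2\pi^2l^2}.$$
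For a unitary matrix $A$ with eigenvalues $e^{2\pi i\alpha_j}$, write $f(A)=\sum f(\alpha_j)$ and $B(A)=\sum B(\alpha_j)$.

### 1.3 New results

**Theorem A.** *For every admissible measure $m$,*
$$\boxed{\ \Lambda(m)=\sum_{i=1}^n\left(\frac{r(d_i+2)}{24}-\frac{B(A_i)}{d_i+2}\right)+2\pi^2c(m)\ }$$
*where $c(m)$ is the weighted Siegel–Veech constant*
$$c(m)=\frac1\pi\int\sum_{w_C\le1}\operatorname{area}(C)\,B(A_C)\,dm.$$
*Suppose $m$ is the suspension of an $SL_2(\mathbb Z)$-invariant probability measure $\nu$ lying over one orbit of square-tiled surfaces, with $\Sigma$ among the vertices. Then*
$$2\pi^2c(m)=6\int\sum_{C\ \mathrm{horizontal}}\frac{\operatorname{height}(C)}{w_C}\,B(A_C)\,d\nu.\tag{2}$$

For trivial $V$ this is the formula of [EKZ2], which our proof does not use.

Now let $G$ be any finite group. Take any ergodic invariant probability measure on the space of connected $G$-covers $\widetilde X\to X$ branched at $b$ points of $\Sigma$. An irreducible representation $\rho$ of $G$ gives a local system $V_\rho$.

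**Theorem B.** *The Hodge bundle splits as $H^1(\widetilde X,\mathbb C)\cong\bigoplus_\rho W(V_\rho)^{\oplus\dim\rho}$. Theorem A gives the sum $\Lambda_\rho$ of the positive exponents of each $W(V_\rho)$. Moreover:*

1. *If $\min(p^+,p^-)\le1$, the only possible nonzero exponents of $W(V_\rho)$ are $\pm\Lambda_\rho$, each occurring once.*
2. *If $\rho$ is quaternionic and $\dim W(V_\rho)\le6$, they are $\pm\Lambda_\rho/2$, each occurring twice.*

*Every individual exponent of $H^1(\widetilde X,\mathbb C)$ is determined in each of these cases:*

- *(a) $G$ is abelian, and either $g=0$, $b\le5$; or $g=1$, $b\le3$; or $g=2$, $b=0$ and $q$ is a square.*
- *(b) $g=0$, $b\le4$, and $G$ is dihedral, dicyclic, or the alternating group on four letters.*
- *(c) $g=1$, $b=1$, and all irreducible representations of $G$ have degree at most $3$. This includes every group with an abelian subgroup of index at most $3$.*

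Wright's surfaces are the part of case (a) where $X$ is the pillowcase and the branch points are its corners. For square-tiled covers, (2) is a finite average of rational numbers.

On the pillowcase the formula is especially simple. For $\theta\in(0,1)^4$ put
$$s=\tfrac12\sum_{j=1}^4\theta_j,\qquad \kappa_k=|s-\theta_k-\theta_4|\quad(k=1,2,3),$$
$$\ell(\theta)=1-\kappa_1-\kappa_2-\kappa_3-|1-s|.$$

**Theorem C.** *Consider tuples $(A_1,\dots,A_4)$ in fixed conjugacy classes of $U(r)$, with product $1$, up to simultaneous conjugation. Let $\nu$ be a probability measure on these tuples that is invariant under the pure mapping class group. Suspend it over the Teichmüller curve of the pillowcase.*

1. *We have*
$$\Lambda=\sum_{j=1}^4f(A_j)-\int\big(f(A_1A_2)+f(A_2A_3)+f(A_1A_3)\big)\,d\nu.\tag{3}$$
2. *If $r=1$, $A_j=e^{2\pi i\theta_j}$ and $s=1$, the exponents are $\pm\ell(\theta)$.*
3. *Suppose the tuples are irreducible in $SU(2)$ and $A_j$ has eigenvalues $e^{\pm\pi i\theta_j}$. Then $W(\operatorname{Ad}V)$ has rank two, and its exponents are $\pm\ell(\theta)$ for every such $\nu$.*

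Part 2 is Wright's formula, since the triangle with angles $\pi\kappa_k$ has area $\pi(1-\sum\kappa_k)$. Part 3 extends it from the hyperplane $s=1$ to four parameters. The space $W(\operatorname{Ad}V)$ is the complexified tangent space of the relative character variety. Thus $\ell(\theta)$ is the Lyapunov exponent of the suspended mapping class group action on that variety, both for the symplectic measure and for every finite orbit of irreducible tuples.

**Corollary D.**

1. *Take the Masur–Veech measure on a genus zero stratum with all $d_i\neq0$. Let $V$ have rank one with $A_i=e^{2\pi it_i}$. Then*
$$\Lambda=\sum_i\frac{f(t_i)}{d_i+2}-\sum_{\{I,I^c\}}\frac{(|I|-2)!\,(|I^c|-2)!}{(n-3)!}\,f\Big(\sum_{i\in I}t_i\Big).$$
*The second sum runs over unordered partitions of $\{1,\dots,n\}$ with $\sum_{i\in I}d_i=-2$.*

2. *Take any ergodic invariant probability measure on a stratum $\mathcal H(k_1,\dots,k_n)$ of abelian differentials, and Haar measure on the fibres $H^1(X,U(1))$. This is the twisted cocycle of [F2]. Then*
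$$\Lambda=\frac1{12}\sum_i\frac{k_i(k_i+2)}{k_i+1}.$$
*The exponents are $\pm2/9$ in $\mathcal H(2)$ and $\pm1/4$ in $\mathcal H(1,1)$.*

When $\min(p^+,p^-)\ge2$, these results in general determine only the sum on each piece. I do not claim that Wright's description of the period map by Schwarz triangles extends.

### 1.4 Method and credit

We use the Beurling–Schiffer operator $U=\partial\bar\partial^{-1}$, which Forni used on flat surfaces in [F1]. Its regularized diagonal is a twisted version of the projective connections that appear in variational formulas for determinants of Laplacians [KK]. We show that the derivative of this diagonal along Teichmüller discs is a density for the Hodge curvature, and then integrate by parts.

Obtaining a Siegel–Veech constant as a boundary term is the idea of [EKZ2]. Here we integrate over *pointed* surfaces. As a result only two local models occur, a cone and a cylinder, and no determinants are needed.

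The appearance of $B$ was suggested by the Chern class formulas of Chiodo and Tseng [Ch, Ts]. Those formulas offer another approach in the case of finite groups over a Teichmüller curve.

## 2. Hodge theory in flat coordinates

Flat coordinates $z$ on $X^\circ$ are unique up to $z\mapsto\pm z+c$. Write a $V$-valued form as $F_1dz+F_2d\bar z$. The coefficients are sections of $V\otimes L$, where $L$ is the local system of signs. Let $\mathscr H$ be the Hilbert space of $L^2$ sections of $V\otimes L$, with inner product linear in the first variable. Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

For $u\in C_c^\infty(X^\circ,V)$, integration by parts gives $\|\partial u\|=\|\bar\partial u\|$. By Weyl's lemma, the orthogonal complement of all $\partial u$ is the space $\mathcal O^+$ of holomorphic elements of $\mathscr H$. The orthogonal complement of all $\bar\partial u$ is the space $\mathcal O^-$ of antiholomorphic elements. Let $P^\pm$ be the orthogonal projections onto $\mathcal O^\pm$.

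Define a partial isometry $U$ by $U\bar\partial u=\partial u$ and $UP^-=0$. Then
$$U^*\partial u=\bar\partial u,\qquad U^*U=1-P^-,\qquad UU^*=1-P^+.$$
In local trivializations of the stratum, these operators are obtained by Gram–Schmidt from a countable family of test sections. All functions built from them below are therefore measurable.

A form is closed exactly when $\langle F_1,\partial u\rangle=\langle F_2,\bar\partial u\rangle$ for all $u$, that is, when
$$(1-P^+)F_1=UF_2.\tag{4}$$
Hence $(P^+F_1,P^-F_2)$ identifies $W$ with $\mathcal O^+\oplus\mathcal O^-$. The Hermitian form $\|F_1\|^2-\|F_2\|^2$ descends to $W$. It is the intersection form, so the $SL_2(\mathbb R)$-action does not change it.

For $|\mu|<1$, let $x_\mu$ be the image of $x$ under the area-preserving linear map
$$v\mapsto v_\mu=\frac{v+\mu\bar v}{\sqrt{1-|\mu|^2}}.$$
The Teichmüller flow is $\mu=\tanh t$. The Hilbert space $\mathscr H$ does not depend on $\mu$. Put $\Phi(x)=\operatorname{Tr}(P^+P^-)$.

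The next lemma is the Kontsevich–Forni formula [K, F1]. We include a proof for unitary coefficients.

**Lemma 1.** *The spectrum has the form stated in §1.2, and $\Lambda(m)=\int\Phi\,dm$.*

*Proof.* Holomorphic forms on $x_\mu$ are the closed forms $F(dz+\mu\,d\bar z)$. By (4), these are given by $F=(1-\mu U)^{-1}F_0$ with $F_0=P^+F\in\mathcal O^+$. So $W^{1,0}(x_\mu)$ is the graph of
$$Z(\mu)=\mu P^-(1-\mu U)^{-1}:\mathcal O^+\to\mathcal O^-.$$
The intersection form is positive on this graph, so $\|Z(\mu)\|<1$. Schwarz's lemma gives $\|Z(\mu)\|\le|\mu|$.

Let $|\mu|=\tanh t$, and let $\tanh\sigma_1,\dots,\tanh\sigma_p$ be the singular values of $Z(\mu)$. Then $0\le\sigma_j\le t$. The singular value decomposition splits $W$ into $p$ planes of signature $(1,1)$ and a definite part. It shows that the identity map between the Hodge norms of $x$ and $x_\mu$ has singular values $e^{\pm\sigma_j}$ and $1$. Kingman's theorem now gives the exponents and the shape of the spectrum.

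Put
$$E_x(\mu)=-\tfrac12\log\det(1-Z^*Z)=\sum_j\log\cosh\sigma_j=\sum_j\sigma_j+O(1).$$
Let $\Delta$ be the Laplacian of the metric $|d\mu|/(1-|\mu|^2)$. Since $Z'(0)=P^-|_{\mathcal O^+}$, we have $\Delta E_x(0)=2\Phi(x)$.

The matrix $1-Z^*Z$ is the Gram matrix of a holomorphic frame of $W^{1,0}$. Changing that frame changes $E_x$ by a harmonic function. Recentring the disc at $\mu$ therefore gives $\Delta E_x(\mu)=2\Phi(x_\mu)$.

By invariance of $m$, the function $E=\int E_x\,dm$ is radial and satisfies $\Delta E=2\int\Phi\,dm$. Also $E(0)=0$ and $\Delta\log\cosh t=2$. A radial harmonic function on the disc is constant, so
$$E=\Big(\int\Phi\,dm\Big)\log\cosh t.$$
Divide by $t$ and let $t\to\infty$. ∎

**Lemma 2.** *Let $U_\mu$ be the operator $U$ of $x_\mu$. In operator norm, with an absolute implied constant,*
$$U_\mu=U+\mu U^2+\bar\mu(P^+P^--1)+O(|\mu|^2).$$

*Proof.* Up to a common scalar, the two derivatives on $x_\mu$ are $\partial-\bar\mu\bar\partial$ and $\bar\partial-\mu\partial$. Hence
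$$U_\mu(1-\mu U)F=(U-\bar\mu)F\qquad\text{for }F\perp\mathcal O^-.$$
The kernel of $U_\mu$ is the orthogonal complement of these vectors $(1-\mu U)F$, namely $(1-\bar\mu U^*)^{-1}\mathcal O^-$. This is the graph over $\mathcal O^-$ of a map $\bar\mu U^*+O(|\mu|^2)$ into $(\mathcal O^-)^\perp$. The projection onto it is
$$P^-_\mu=P^-+\bar\mu U^*P^-+\mu P^-U+O(|\mu|^2).$$
Now expand
$$U_\mu=(U-\bar\mu)(1-\mu U)^{-1}(1-P_\mu^-),$$
using $UP^-=0$. The coefficient of $\mu$ is $U^2$. The coefficient of $\bar\mu$ is $-(1-P^-)-UU^*P^-=P^+P^--1$. ∎

## 3. A local primitive of the curvature

For $z\in X^\circ$, let $R(x,z)$ be the least length of a straight segment from $z$ to $\Sigma$ or of a closed geodesic in $X^\circ$ through $z$.

The open disc of radius $R/2$ about $z$ is embedded. Indeed, the disc of radius $R$ is immersed. If two points of the smaller disc have the same image, the immersion is invariant, where this makes sense, under a map $w\mapsto w+v$ or $w\mapsto c-w$ taking one point to the other. The first gives a closed geodesic through $z$ of length at most $|v|<R$. The second contradicts local injectivity at the midpoint of the two points.

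Fix a smooth real radial function $\eta_1$ of integral $1$, compactly supported in $|w|<1/4$. For $\varepsilon>0$ put $\eta(w)=\varepsilon^{-2}\eta_1(w/\varepsilon)$.

Suppose $R(x,z)>\varepsilon/2$. Take a flat coordinate $w$ centred at $z$ and a flat orthonormal frame $e_1,\dots,e_r$ of $V\otimes L$ near $z$. Define
$$T(x,z)=\sum_{j=1}^r\langle U(\eta e_j),\eta e_j\rangle.$$
This does not depend on the coordinate or the frame, and $T=O(\varepsilon^{-2})$.

For a function $F$ of pointed surfaces, put $DF(x,z)=\partial_{\bar\mu}F(x_\mu,z)|_{\mu=0}$. Choose an orthonormal basis $(\phi_l)$ of $\mathcal O^-$, and put
$$k(x,z)=\sum_l\big\langle(P^+\phi_l)(z),\phi_l(z)\big\rangle.$$
This function does not depend on $\varepsilon$. It satisfies
$$\int_Xk\,dA=\Phi(x),\qquad\int_X|k|\,dA\le p^-.\tag{5}$$

**Lemma 3.** *Wherever $T$ is defined, $DT=k$.*

*Proof.* Let $\eta'$ be the derivative of $\eta$ with respect to $|w|^2$. We have
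$$|w_\mu|^2=|w|^2+\mu\bar w^2+\bar\mu w^2+O(|\mu|^2).\tag{6}$$
So the bump function on $x_\mu$ is $\eta+\mu\bar w^2\eta'+\bar\mu w^2\eta'+O(|\mu|^2)$. By Lemma 2, a frame vector $e$ contributes to $DT$ the amount
$$\langle(P^+P^--1)\eta e,\eta e\rangle+\langle U(w^2\eta'e),\eta e\rangle+\langle\eta e,U^*(\bar w^2\eta'e)\rangle.$$
Now $w^2\eta'=\bar\partial(w\eta)$ and $\bar w^2\eta'=\partial(\bar w\eta)$. Each of the last two terms therefore equals
$$\int(\eta+|w|^2\eta')\,\eta\,dA=\tfrac12\|\eta\|^2.$$
Together they cancel the term $-\|\eta\|^2$. What remains is $\sum_j\langle P^+P^-\eta e_j,\eta e_j\rangle$. This equals $k(x,z)$ by the mean value property of $\phi_l$ and $P^+\phi_l$. ∎

## 4. Cones and cylinders

The cone angle at $z_i$ is $2\pi a_i$, where $a_i=(d_i+2)/2$. Let $K$ be large in terms of the $d_i$, and put $\delta_K=(\log K)^{-1/2}$. Implied constants in this section depend only on $r$, the $d_i$ and $\eta_1$.

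**Lemma 4.** *Suppose $\varepsilon\le R(x,z)\le2\varepsilon$.*

*(a) Suppose $z$ lies in a cylinder $C$ with core vector $v$, where $|v|=R(x,z)$, at distance at least $(K-1)\varepsilon$ from its boundary. Then*
$$v^2T(x,z)=-2\pi B(A_C)+O(\delta_K).$$

*(b) Suppose $z_i$ is joined to $z$ by a segment with vector $v$, where $|v|=R(x,z)$. Suppose also that the punctured cone of radius $2K\varepsilon$ about $z_i$ is embedded in $X^\circ$. Then*
$$v^2T(x,z)=\frac{B(A_i)}{2\pi a_i^2}-\frac r{12\pi}+O(\delta_K).$$

*Proof.* The quantity $v^2T$ is scale invariant, and the total area plays no role here. So assume $\varepsilon=1$. In terms of the flat coordinate $w$ centred at $z$, put
$$\text{(a)}\quad\zeta=\frac wv,\quad H=\frac{K-1}2;\qquad\qquad\text{(b)}\quad\zeta=\frac{\log(1+w/v)}{2\pi ia_i},\quad H=\frac{\log K}{2\pi a_i}.$$
In both cases $z$ is the point $\zeta=0$ of an embedded annulus $\Omega=\{|\operatorname{Im}\zeta|<H\}/\mathbb Z$. We may assume $H\ge1$.

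Over $\Omega$, the system $V$ is an orthogonal sum of flat line bundles. Fix one of them, with flat unit section $e$ near $z$. Its sections are functions of $\zeta$ that are multiplied by some $e^{2\pi i\alpha}$ under $\zeta\mapsto\zeta+1$. The sign of $\alpha$ will not matter, because $B$ is even.

*Step 1: a model form.* Consider the form with values in this line bundle
$$\omega=-\frac{\zeta'(0)}\pi\sum_{l\in\mathbb Z}\frac{e^{2\pi il\alpha}}{(\zeta-l)^2}\,d\zeta.$$
Its only pole in $\Omega$ is $z$. On the disc $|w|\le1/4$ it equals $\big(-\frac1{\pi w^2}+\beta(w)\big)dw$ with $\beta$ holomorphic. Taylor expansion gives
$$\beta(0)=-2\pi B(\alpha)\,\zeta'(0)^2-\frac{\{\zeta,w\}(0)}{6\pi},$$
where $\{\zeta,w\}$ is the Schwarzian derivative. Its value at $0$ is $0$ in case (a) and $1/(2v^2)$ in case (b). Hence
$$v^2\beta(0)=-2\pi B(\alpha)\ \text{ in (a)},\qquad v^2\beta(0)=\frac{B(\alpha)}{2\pi a_i^2}-\frac1{12\pi}\ \text{ in (b)}.\tag{7}$$

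*Step 2: smoothing the pole.* Put
$$u(w)=\frac1{\pi w}\int_{|y|\le|w|}\eta(y)\,dA(y).$$
This function is smooth, satisfies $\bar\partial u=\eta$, and equals $1/(\pi w)$ near $|w|=1/4$. Rotating $w$ by an angle $\vartheta$ multiplies $\partial u$ by $e^{-2i\vartheta}$. Thus $\int\eta\,\partial u\,dA=0$.

Let $\omega_1$ equal $du+\beta\,dw$ on the disc and $\omega$ elsewhere in $\Omega$. It is smooth and closed, and its $(0,1)$ part is $\eta\,d\bar w$. Outside the disc, the series defining $\omega$ is $O(1/(1+|\operatorname{Im}\zeta|))$. On the disc, $\beta$ is bounded by the maximum principle. So $\|\omega_1\|_{L^2(\Omega)}=O(1)$, uniformly in $\alpha$ and $H$.

*Step 3: comparison.* By (4), the form $U(\eta e)\,dw+\eta e\,d\bar w$ is closed on $X^\circ$. Its norm is $O(1)$. Let $\omega_2$ be its component in our line bundle over $\Omega$.

The difference $\omega_2-\omega_1$ is closed and of type $(1,0)$. It is therefore a holomorphic form $\varphi(\zeta)d\zeta$, of norm $O(1)$. Pairing its $dw$-coefficient with $\eta$ gives
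$$\langle U(\eta e),\eta e\rangle-\beta(0)=\varphi(0)\,\zeta'(0).$$
Write $\varphi=\sum_{\xi\in\alpha+\mathbb Z}c_\xi e^{2\pi i\xi\zeta}$. Since $H\ge1$,
$$\int_\Omega|\varphi|^2=\sum_\xi|c_\xi|^2\int_{-H}^He^{-4\pi\xi y}dy\ \ge\ 2H\sum_\xi(1+\xi^2)|c_\xi|^2.$$
Cauchy–Schwarz gives $\varphi(0)=O(H^{-1/2})=O(\delta_K)$. Use (7) and sum over the $r$ line bundles. ∎

## 5. Proof of Theorem A

We use the Siegel–Veech formula [V, EM] in the following form. Let $\mathsf b(x,C)$ be a bounded $SL_2(\mathbb R)$-invariant weight on cylinders. Then, for bounded measurable $h$ of bounded support,
$$\int\sum_C\mathsf b(x,C)\,h(w_C^2)\,dm=\pi c_{\mathsf b}\int_0^\infty h(y)\,dy,\tag{8}$$
with a finite constant $c_{\mathsf b}$. Indeed, the expected number of cylinders of bounded circumference is finite by [EM], applied to the orientation cover. The expected weighted count of core vectors is thus an invariant locally finite measure on $(\mathbb R^2\setminus0)/\pm$. Such a measure is a multiple of Lebesgue measure. For $\mathsf b=\operatorname{area}(C)B(A_C)$ the constant is $c(m)$.

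**Integration by parts.** Let $d\widehat m=dA\,dm$. This is an invariant probability measure on pointed surfaces. Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[4,\infty)$. Put $\chi=\psi(R^2/\varepsilon^2)$, and extend $\chi T$ by zero.

The function $R$ is the least length in a set of vectors that transforms linearly under $SL_2(\mathbb R)$. This set has finitely many elements in each ball. If $v'\ne\pm v$, the matrices that give $v$ and $v'$ equal length form a Haar null set. By invariance and Fubini, the shortest vector $v$ is unique up to sign $\widehat m$-almost everywhere. At such points (6) gives $D(R^2)=v^2$.

For fixed $\varepsilon$, the function $\chi T$ is bounded. Its difference quotients at $\mu=0$ are uniformly bounded, by Lemma 2 and because $\log R$ changes by $O(|\mu|)$. Invariance of $\widehat m$ and dominated convergence give $\int D(\chi T)\,d\widehat m=0$. By Lemma 3,
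$$\int\chi k\,d\widehat m=-\int\varepsilon^{-2}\psi'(R^2/\varepsilon^2)\,v^2T\,d\widehat m.\tag{9}$$
As $\varepsilon\to0$, the left side tends to $\int\Phi\,dm=\Lambda(m)$, by (5) and Lemma 1. The integrand on the right is $O(\varepsilon^{-2})$ and is supported where $\varepsilon\le R\le2\varepsilon$.

Fix $K$. Let $N\subset X$ be the set of points within $K\varepsilon$ of $\Sigma$. Each such point is reached by a straight segment from $\Sigma$, so $N$ has area $O(K^2\varepsilon^2)$. Call $x$ *thin* if it has a saddle connection shorter than $4K\varepsilon$, and *thick* otherwise. Then $m(\text{thin})\to0$ as $\varepsilon\to0$. We split the right side of (9) into three parts.

**Points of $N$ on thin surfaces.** These contribute $O(K^2m(\text{thin}))$.

**Points of $N$ on thick surfaces.** The cones of radius $2K\varepsilon$ are embedded and disjoint. There is no closed geodesic of length at most $2\varepsilon$, since cylinders are bounded by saddle connections. So $R$ is the distance to $\Sigma$ on the support of the integrand, and Lemma 4(b) applies. On the $i$-th cone,
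$$\int\varepsilon^{-2}\psi'(|v|^2/\varepsilon^2)\,dA=\pi a_i.$$
The contribution is therefore
$$m(\text{thick})\sum_i\left(\frac{ra_i}{12}-\frac{B(A_i)}{2a_i}\right)+O(\delta_K).$$

**Points outside $N$.** Such a point $z$ has $R\le2\varepsilon$ exactly when it lies in a cylinder $C$ with $w_C\le2\varepsilon$. Each boundary component of $C$ contains a point of $\Sigma$. Hence $z$ is at distance at least $(K-1)\varepsilon$ from the boundary. Any closed geodesic through $z$ of length at most $2\varepsilon$ then stays in $C$, and so is a core curve. Thus $C$ is unique and $R=w_C$.

By Lemma 4(a), the contribution is
$$\int\sum_C\operatorname{area}(C\setminus N)\,\big(2\pi B(A_C)+O(\delta_K)\big)\,\varepsilon^{-2}\psi'(w_C^2/\varepsilon^2)\,dm.$$
By (8), the expected number of cylinders with $w_C\le2\varepsilon$ is $O(\varepsilon^2)$. Replacing $C\setminus N$ by $C$ therefore costs $O(K^2\varepsilon^2)$. A second use of (8) shows that the contribution is
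$$2\pi^2c(m)+O(\delta_K)+O(K^2\varepsilon^2).$$

Add the three parts. Let $\varepsilon\to0$ and then $K\to\infty$. Since $2a_i=d_i+2$, this proves the main formula.

**The square-tiled case.** Suppose the surfaces have $S$ squares. The measure $m$ is the distribution of $My$, where $y$ has law $\nu$ and $M$ is Haar-random in a fundamental domain for $SL_2(\mathbb R)/SL_2(\mathbb Z)$.

Cylinder directions on $y$ are primitive vectors $\pm e\in\mathbb Z^2$. By invariance of $\nu$, the cylinders in each direction have the same distribution of combinatorial data and monodromy as the horizontal ones. A cylinder in direction $e$ with integer circumference $w$ and integer height $h$ has area $hw/S$. On $My$ its circumference is $w|Me|/\sqrt S$.

By Siegel's mean value formula, the expected number of $\pm e$ with $|Me|\le\sqrt S/w$ is $\frac3{\pi^2}\cdot\frac{\pi S}{w^2}$. Hence
$$c(m)=\frac3{\pi^2}\int\sum_{C\ \mathrm{horizontal}}\frac hw\,B(A_C)\,d\nu,$$
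which is (2). ∎

## 6. Proof of Theorem B

Forms on the punctured cover are forms on $X^\circ$ with values in the local system of the regular representation. That system is $\bigoplus_\rho V_\rho^{\oplus\dim\rho}$. The identification respects $d$, the $L^2$ norms and the $SL_2(\mathbb R)$-action. This gives the splitting. The induced measures on $\mathcal X$ are ergodic, so Theorem A applies. Part 1 follows from Lemma 1.

For part 2 we use the usual multiplicity argument (compare [MYZ]). A quaternionic structure on $\rho$ induces an antilinear map $J$ of $W$ with $J^2=-1$. It preserves every Hodge norm. So each singular value in Lemma 1 has even multiplicity. At most three singular values exceed $1$, so either none do or exactly two equal ones do.

It remains to check the three cases using (1). Since the cover is connected, $H^0(X^\circ,V_\rho)=0$ for nontrivial $\rho$. The trivial representation gives $\dim W=2g$. Part 1 covers it when $g\le1$. When $g=2$ and $q$ is a square, its nonnegative exponents are the tautological exponent $1$ and $\Lambda_\rho-1$. Now let $\rho$ be nontrivial.

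(a) Here $\dim W\le2g-2+b\le3$, so part 1 applies.

(b) One-dimensional representations give $\dim W\le2$. Suppose $\rho$ is two-dimensional with dihedral image in $O(2)$. The local monodromies generate the image and have product $1$, so at least two are reflections. Then $\dim W\le-4+1+1+2+2=2$. The remaining irreducible representations of dicyclic groups are two-dimensional and quaternionic, with $\dim W\le4$. The three-dimensional representation of the alternating group has image in $SO(3)$, so $\dim W\le-6+8=2$.

(c) Here $\dim W\le\dim\rho\le3$. ∎

## 7. Proof of Theorem C

**Part 1.** The pillowcase tiled by two squares has one horizontal cylinder, whose height is half its circumference. The $SL_2(\mathbb Z)$-orbit of a labelled pillowcase has six elements. The stabilizer in $PSL_2(\mathbb Z)$ is the level two subgroup, which is the pure mapping class group. Each of the three partitions of the corners into pairs is realized by the horizontal cylinder twice.

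The pure mapping class group acts transitively on the simple closed curves inducing a given partition. So (2) gives
$$2\pi^2c(m)=\int\big(B(A_1A_2)+B(A_2A_3)+B(A_1A_3)\big)\,d\nu.$$
The first term in Theorem A is $r/6-\sum_jB(A_j)$. Substituting $B(A)=r/6-f(A)$ gives (3).

**Part 2.** For all $\theta\in(0,1)^4$,
$$s^2+\sum_k\kappa_k^2=\sum_j\theta_j^2,\qquad f(s)=|1-s|-(1-s)^2,\qquad f(\kappa_k)=\kappa_k-\kappa_k^2.$$
These identities give
$$\sum_jf(\theta_j)-f(s)-\sum_kf(\kappa_k)=\ell(\theta).\tag{10}$$
When $s=1$, the left side of (10) is the right side of (3). Since $\dim W=2$, part 2 follows.

**Part 3.** By ergodic decomposition we may assume that $\nu$ is ergodic. Irreducibility implies that $\operatorname{Ad}V$ has no flat sections. So (1) gives $\dim W(\operatorname{Ad}V)=2$.

For $1\le i<j\le3$, let $A_iA_j$ have eigenvalues $e^{\pm\pi iy_{ij}}$, with $y_{ij}\in[0,1]$. Put $Y=\sum_{i<j}\int f(y_{ij})\,d\nu$. By (3),
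$$\Lambda(\operatorname{Ad}V)=2\sum_{j=1}^4f(\theta_j)-2Y.\tag{11}$$
We determine $Y$ by applying (3) to four twists of $V$ whose exponents must vanish.

Put
$$h(\tau,y)=f\Big(\frac{\tau+y}2\Big)+f\Big(\frac{\tau-y}2\Big).$$
This is even and $2$-periodic in $\tau$. For $\tau,y\in[0,1]$ it equals $\max(\tau,y)-(\tau^2+y^2)/2$. The triangle inequalities in the three-sphere $SU(2)$ give
$$|\theta_i-\theta_j|\le y_{ij}\le\min(\theta_i+\theta_j,\ 2-\theta_i-\theta_j).\tag{12}$$
It follows that
$$h(\theta_i+\theta_j,y_{ij})+h(\theta_i-\theta_j,y_{ij})=f(\theta_i)+f(\theta_j)+f(y_{ij}).\tag{13}$$

Let $\epsilon\in\{\pm1\}^3$ have at most one minus sign, and put $\tau_\epsilon=\sum_{j\le3}\epsilon_j\theta_j$. Replace $A_j$ by $e^{\pi i\epsilon_j\theta_j}A_j$ for $j\le3$, and $A_4$ by $e^{-\pi i\tau_\epsilon}A_4$. This operation commutes with the pure mapping class group and preserves irreducibility.

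Each of the first three new matrices has an eigenvalue $1$. By (1), the new space $W$ has dimension at most $1$, so its $\Lambda$ is zero. Formula (3) then reads
$$\sum_{j\le3}f(\theta_j)+h(\tau_\epsilon,\theta_4)=\sum_{i<j}\int h(\epsilon_i\theta_i+\epsilon_j\theta_j,\,y_{ij})\,d\nu.$$
Sum over the four choices of $\epsilon$. Each pair $i<j$ has equal signs twice and opposite signs twice. By (13), the terms $f(\theta_j)$ cancel, and we get
$$2Y=\sum_\epsilon h(\tau_\epsilon,\theta_4)=f(s)+\sum_{k=1}^3f(\kappa_k)+\sum_{j=1}^4f(s-\theta_j).\tag{14}$$

Since $A_1A_2=(A_3A_4)^{-1}$, the number $y_{12}$ also satisfies (12) with $\theta_3,\theta_4$ in place of $\theta_1,\theta_2$. Comparing the two sets of inequalities gives $0\le s-\theta_j\le1$ for every $j$. The numbers $s-\theta_j$ have the same sum and the same sum of squares as the $\theta_j$. Hence $\sum f(s-\theta_j)=\sum f(\theta_j)$.

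Now (11), (14) and (10) give $\Lambda(\operatorname{Ad}V)=\ell(\theta)$. ∎

## 8. Proof of Corollary D

**Part 1.** A cylinder on the sphere induces a partition $\{I,I^c\}$ of the marked points. By Gauss–Bonnet, $\sum_{i\in I}d_i=-2$. The monodromy along the core curve is $\exp(\pm2\pi i\sum_{j\in I}t_j)$.

Athreya–Eskin–Zorich [AEZ, §4] computed the Siegel–Veech constants of these cylinders. Summing their "pocket" and "dumbbell" constants over the possible boundary zeros, the area Siegel–Veech constant of the partition is
$$\frac{(|I|-2)!\,(|I^c|-2)!}{2\pi^2\,(n-3)!}.$$
Apply Theorem A to $V$ and to the trivial system, for which $\Lambda=0$. Subtracting gives the formula.

**Part 2.** The core curve of a cylinder has nonzero period, so it is nonzero in $H_1(X,\mathbb Z)$. Its monodromy is therefore uniformly distributed on the circle. Since $\int_0^1B=0$, we get $c(m)=0$. Substitute $d_i=2k_i$ and $A_i=1$ in Theorem A.

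In genus two, $\dim W=2$ almost everywhere, so it remains to show that $m$ is ergodic. Suppose an invariant $L^2$ function is not constant on fibres. Among its nonzero Fourier modes, those with coefficient of largest modulus form a finite equivariant set of nonzero integral homology classes. By recurrence, these classes have Kontsevich–Zorich exponent zero. This contradicts Bainbridge's theorem [Ba] that, for every ergodic $SL_2(\mathbb R)$-invariant probability measure, the exponents are $\pm1,\pm\frac13$ in $\mathcal H(2)$ and $\pm1,\pm\frac12$ in $\mathcal H(1,1)$. ∎

**Example with five branch points.** On $\mathcal Q(1,-1^5)$, take a character ramified exactly at the five poles, with $t_j\in(0,1)$ and $\sum t_j=2$. Then $\dim W=3$ and $\sum_{i<j}(1-t_i-t_j)^2=3\sum t_j^2-2$. Corollary D gives the complete spectrum:
$$0,\qquad\pm\frac13\Big(4-\sum_{i<j}|1-t_i-t_j|\Big).$$

**Comparison with known values.** For double covers branched at four poles of $\mathcal Q(1,-1^5)$ and $\mathcal Q(1^2,-1^6)$, Corollary D gives $2/3$ and $8/15$, in agreement with [DZ]. For $t_i=1/3$ at all six points of $\mathcal Q(1,-1^5)$ it gives $4/9$, in agreement with [FMZ].
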